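\documentclass[amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Causality constraints on linear Lorentz invariance violation from the arrival of gamma-ray burst photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Time-of-flight studies restrict the helicity-independent linear coefficient of the photon dispersion relation to $|\xi_1|\lesssim0.1$ in Planck units. We show that if the vacuum responds to light causally and passively, a linear term of either sign must be accompanied by absorption. We prove an explicit lower bound on this absorption in any finite energy band. A photon from a cosmological source is redshifted through a whole band, so its arrival alone limits $\xi_1$, without timing information or an emission model. The photons above 3~TeV from GRB~221009A give $|\xi_1|<1.6\times10^{-22}$, or $E_{\rm QG,1}>7.6\times10^{40}$~GeV. The 31~GeV photon from GRB~090510 gives $|\xi_1|<1.1\times10^{-20}$. For a causal vacuum, the first result improves the best time-of-flight limit by twenty orders of magnitude and the best threshold limit by about seven. It does not apply to spatially nonlocal or deformed-relativistic kinematics.
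\end{abstract}

\maketitle

\section{Introduction}

Several approaches to quantum gravity suggest Lorentz invariance violation (LIV) in the propagation of light, and gamma-ray bursts (GRBs) are distant and energetic enough to test it~\cite{foam}. Xiao and Ma~\cite{XM} studied the helicity-independent dispersion relation
\be\label{mdr}
E^2=p^2\Big[1+\sum_{j\ge1}\xi_j\,(p/M)^j\Big].
\ee
We take $\hbar=c=1$ and $M=1.22\times10^{19}$~GeV, and write $E_{\rm QG,1}=M/|\xi_1|$. From the time lags of GRB~090510 they obtained a scale $E_{\rm QG,1}\simeq7.7\times10^{19}$~GeV. They pointed out that the much stronger limits at the level of $10^{-14}$ rest on helicity dependence or on assumptions about particle reactions. They asked for a limit of that strength on (\ref{mdr}) itself.

This gap has remained. Later analyses of GRB~090510~\cite{Vas} and GRB~221009A~\cite{LHtof,PO} give time-of-flight limits of order $10^{20}$~GeV. Birefringence reaches about $10^{-16}$~\cite{Gotz}, but only for the helicity-dependent operator of Myers and Pospelov~\cite{MP}. The stability of PeV photons from Cygnus~X-3 gives $E_{\rm QG,1}>2.7\times10^{25}$~GeV for $\xi_1>0$~\cite{Cyg}. The absence of ultrahigh-energy photons gives limits of $10^{-14}$ to $10^{-15}$ for $\xi_1<0$~\cite{GS}. The last two arguments depend on the electron dispersion relation and on energy conservation in reactions. Local effective field theory has no helicity-independent linear term~\cite{KM}. A medium with memory can have one, however, and space-time foam has been proposed as such a medium, evading both the polarization and the threshold limits~\cite{EMN}.

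In this paper we use the fact that a dispersive medium also absorbs. The closest earlier work is that of Liberati and Maccione~\cite{LM}. Following Parentani~\cite{Par}, they noted that the Kramers--Kronig relations tie LIV dispersion to dissipation, and they used TeV photons to bound an \emph{imaginary} term in $E^2$. They did not constrain the real coefficient $\xi_1$. Gardner and Latimer~\cite{GL} applied forward dispersion relations to the refractive index of dark matter. Beltr\'an Mart\'{\i}nez, Llanes-Estrada and Tejedor-Garc\'{\i}a~\cite{BLT} showed that, for known cosmic media, the optical depth is a far more sensitive observable than the time delay, by a factor $E/H_0$. Microcausality bounds on dispersion relations were derived in~\cite{Heller,CMM,PS}. These assume analyticity at zero momentum, which fails for the $\xi_1$ term because $p=|\vec p\,|$. Finite-band Kramers--Kronig inequalities for materials were developed in~\cite{Milton}.

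It does not follow at once that $\xi_1$ is small in a transparent universe. The absorption could lie at unobserved energies or in narrow lines, and its effect could be masked by the quadratic term. Our contribution is an inequality that excludes these possibilities, and the limit on $\xi_1$ that follows from it.

In Section II we obtain the causality condition in three frameworks and prove the inequality. In Section III we apply it to three bursts and discuss its scope. Section IV concludes, and the Appendix contains the error estimates.

\section{Causal Photon Dispersion Relations}

A wave of real frequency $\omega$ has a complex wave number $k(\omega)=p(\omega)+i\Gamma(\omega)/2$, where $\Gamma$ is the attenuation of intensity per unit length. Solving (\ref{mdr}) for $p$ at $E=\omega$ gives
\be\label{index}
\frac{p(\omega)}{\omega}=1+a_1\omega+a_2\omega^2+r(\omega),\qquad a_1=-\frac{\xi_1}{2M}.
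\ee
If all $|\xi_j|\le1$, then $|r|<30(\omega/M)^3$ at the energies considered here (see the Appendix).

We call a function $K$ \emph{causal} if it is analytic for $\im\omega>0$ and satisfies there
\be\label{causal}
\im K(\omega)\ge0,\qquad K(-\omega^*)=-K(\omega)^*.
\ee
The second condition expresses helicity independence, since in a birefringent medium the reflection $\omega\to-\omega^*$ exchanges the two helicities. By the Herglotz--Nevanlinna theorem~\cite{Nuss}, with the contributions of opposite frequencies paired, a causal function has the form
\be\label{rep}
N(s)\equiv\frac{K(\omega)}{\omega}=b+\int_{[0,\infty)}\frac{d\sigma(u)}{u-s},\qquad s=\omega^2.
\ee
Here $b\ge0$, and $\sigma$ is a positive measure with $\int d\sigma/(1+u)<\infty$. On an interval of the positive axis to which $N$ extends continuously, $d\sigma=\pi^{-1}\im N\,du$.

Each of the next three subsections gives a sufficient condition for the photon to be described by a causal function. Only one of them needs to hold.

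\subsection{Vacuum as a refractive medium}

Suppose that propagation over any length $L$ multiplies the amplitude of each frequency by $T_L=e^{ik(\omega)L}$, for both helicities. Suppose also that the output neither precedes the input in the preferred frame nor carries more energy. No limit on the signal speed is imposed. It is a classical result that $k$ is then causal~\cite{Toll}, and we recall the reason.

Each $T_L$ extends to an analytic function bounded by 1 in the upper half-plane. Since $T_1=(T_{1/j})^j$ for every integer $j\ge1$, it has no zeros, so $T_1=e^{iK}$ with $\im K\ge0$. Real signals stay real, so $T_L=T_{L/2}^2$ is positive on the imaginary axis. Choosing $K$ imaginary there gives (\ref{causal}) and $T_{1/j}=e^{iK/j}$ for all $j$. The boundary values of $K$ are therefore $k$.

An example is a dilute gas of defects with density $\varrho$ and forward amplitude $f$, for which $k=\omega+2\pi\varrho f/\omega$. The usual dispersion relation for $f$~\cite{GGT} is then exactly (\ref{rep}).

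\subsection{Short-range response below a cutoff}

In theories with higher spatial derivatives, causality may hold only below a cutoff $\Lambda$. Let both helicities obey $\omega^2-k^2+\Pi(\omega,k)=0$, and let $\mathcal D=\{\im\omega>0,\ |\omega|<\Lambda\}$. We assume the following.

(i) $\Pi$ is analytic for $\omega\in\mathcal D$ and $|k|<2\Lambda$, and $\Pi(-\omega^*,-k^*)=\Pi(\omega,k)^*$. This describes a retarded response of spatial range $\lesssim1/\Lambda$, with arbitrarily long memory.

(ii) The correction is smaller than the Maxwell terms: $|\Pi|<\frac34|\omega|^2$ for $|k-\omega|=\frac12|\omega|$.

(iii) The vacuum is stable: no solution has real $k$ and $\omega\in\mathcal D$.

These conditions hold, for instance, for the anisotropic-scaling relation $\omega^2=k^2+k^4/M_*^2$ discussed in~\cite{XM}, with $\Lambda=M_*/3$.

On the circle in (ii) we have $|\omega^2-k^2|\ge\frac34|\omega|^2$. By Rouch\'e's theorem there is exactly one root $k(\omega)$ inside it. This root is analytic, and by uniqueness it has the symmetry in (\ref{causal}). By (iii), $\im k$ never vanishes in $\mathcal D$. It is positive on the imaginary axis, and hence everywhere in $\mathcal D$. The map
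\be\label{w}
w=\frac{\omega}{1+\omega^2/\Lambda^2}
\ee
takes $\mathcal D$ conformally onto the upper half-plane and commutes with the reflection. Thus $K(w)=k(\omega(w))$ is causal. We shall assume $\Lambda\ge10^{16}$~GeV, for which the difference between $w$ and $\omega$ is harmless (see the Appendix).

\subsection{Microcausal response with spatial dispersion}

If Lorentz symmetry is broken only by the state, signals stay inside the light cone, and no restriction on the range of the response is needed. The following argument is a variant of Leontovich's use of analyticity along a null direction~\cite{Leon}.

Consider one circular component of $\vec E+i\vec B$ with momentum $p$ along the $x$ axis. Let $S(p,t)$ be its amplitude at time $t\ge0$ if it was the only excitation at $t=0$. We assume the following.

(i) Unitarity of field plus medium: $S(p,t)=\int e^{-i\nu t}d\mu_p(\nu)$, with $\mu_p$ a probability measure.

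(ii) Microcausality: $S(\cdot,t)$ is the Fourier transform of a distribution supported in $|x|\le t$.

(iii) Helicity independence: $S(-p,t)=S(p,t)^*$ for real $p$.

By (ii), $e^{ipt}S(p,t)$ is entire in $p$ and polynomially bounded in the upper half-plane. By (i) and the Phragm\'en--Lindel\"of principle, it is bounded there by 1. For any $\eta>0$, the function
\be
F(p)=\int_0^\infty e^{(ip-\eta)t}S(p,t)\,dt
\ee
is therefore analytic and bounded in the upper half-plane, and continuous up to the real axis.

For real $p$, $F$ is an average of the numbers $1/[\eta+i(\nu-p)]$, all of which lie on the circle $|F-1/2\eta|=1/2\eta$. By convexity and the maximum principle, $F$ lies in the closed disk bounded by this circle throughout the half-plane. It does not vanish, by the open mapping theorem. Hence $\re(1/F)\ge\eta$, and with (iii) we find that
\be
K(p)=p+i\,[1/F(p)-\eta]
\ee
is causal.

A photon of energy $E(p)$ and decay rate $\Gamma(p)$ corresponds to the pole $F_0=1/[\eta+\Gamma/2+i(E-p)]$. If this pole dominates, so that $|F_0/F-1|\le\kappa$ at the momenta of interest, then
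\be\label{pole}
\big|K(p)-\big(2p-E(p)+i\Gamma/2\big)\big|\le\kappa\,\big(|E-p|+\eta+\Gamma/2\big).
\ee
The ratio $(2p-E)/p$ has an expansion of the form (\ref{index}) with the same $a_1$. We shall assume $\kappa\le10^{-14}$ for some $\eta\le|a_1|E_0^2$, where $E_0$ is the observed photon energy. For comparison, the pole residue in an ordinary dielectric differs from 1 by an amount of order $|p/E-1|$. The time-of-flight limits keep this quantity below about $10^{-16}$ at 10~TeV.

\subsection{Absorption required by an odd power of the energy}

Let $W=[s_1,s_2]$, with $s_1>0$, be an interval in $s=\omega^2$ with center $s_0$ and half-width $h$. Let $\langle\cdot\rangle$ denote the mean over $W$. The following result is the basis of our analysis.

\medskip
\noindent\textbf{Theorem.} \emph{Let $K$ be causal, and let $N$ extend continuously to $W$. Let $n$ and $m$ be odd positive integers with $m>n/2+1$, and let $\beta$ be the smaller of $\big|\binom{n/2}{m}\big|$ and $\big|\binom{n/2+1}{m}\big|$. For every real $a$ and every real polynomial $Q$ of degree at most $m-2$,}
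\be\label{thm}
|a|\,s_0^{n/2}\le\frac{4}{\pi\beta}\,\frac{s_2}{s_0}\Big(\frac{2s_0}{h}\Big)^m D,\qquad
D=\Big\langle \im N+\big|\re N-Q(s)-a s^{n/2}\big|\Big\rangle .
\ee

\noindent\emph{Proof.} With $U_m$ the Chebyshev polynomial of the second kind, define
\be
A[f]=\frac2\pi\int_{-1}^1f(s_0+hx)\,U_m(x)\sqrt{1-x^2}\,dx .
\ee
This functional annihilates polynomials of degree less than $m$. Since $|U_m(x)|\sqrt{1-x^2}\le1$, it satisfies $|A[f]|\le(4/\pi)\langle|f|\rangle$.

First we apply $A$ to powers of $s$. Rodrigues' formula states that $U_m\sqrt{1-x^2}$ is proportional to the $m$th derivative of $(1-x^2)^{m+1/2}$. After $m$ integrations by parts, $A[f]$ becomes $(h/2)^m$ times the average of $f^{(m)}/m!$ with the even weight $(1-x^2)^{m+1/2}$. The normalization follows from $A[x^m]=2^{-m}$. For $\gamma<m$ the function $s^{\gamma-m}$ is convex, so Jensen's inequality gives
\be\label{power}
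A[s^\gamma]=\binom{\gamma}{m}\Big(\frac h2\Big)^m\lambda_\gamma,\qquad\lambda_\gamma\ge s_0^{\gamma-m}.
\ee

Next we apply $A$ to the kernel in (\ref{rep}). For $y\notin[-1,1]$, define $\zeta$ by $\zeta+\zeta^{-1}=2y$ and $|\zeta|<1$. The generating function $1/(y-x)=2\sum_j\zeta^{j+1}U_j(x)$ gives, for $\delta>0$,
\be\label{kernel}
A\Big[\frac1{u-s-i\delta}\Big]=\frac2h\,\zeta^{m+1},\qquad y=\frac{u-s_0-i\delta}{h}.
\ee
We have $|\zeta|\le{\rm const}/(1+u)$ uniformly in $\delta$. We may therefore integrate (\ref{kernel}) against $d\sigma$ or $u\,d\sigma$ and let $\delta\to0$ by dominated convergence.

For $u$ outside $W$ the limiting $\zeta$ is real, so $\zeta^{m+1}\ge0$ because $m$ is odd. For $u$ in $W$ we have $\re\zeta^{m+1}\ge-1$. Since $\sigma(W)=(2h/\pi)\langle\im N\rangle$, it follows that
\be\label{first}
A[\re N]\ge-\frac2h\,\sigma(W)=-\frac4\pi\langle\im N\rangle .
\ee
We can also write $sN=bs+\int[u/(u-s)-1]\,d\sigma(u)$. The same argument applies, because $0\le u\le s_2$ in $W$ and $u\ge0$ outside it. It gives
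\be\label{second}
A[s\,\re N]\ge-\frac4\pi\,s_2\,\langle\im N\rangle .
\ee

Both $Q$ and $sQ$ are annihilated by $A$. Bounding the contribution of the residual $\re N-Q-as^{n/2}$ by its mean modulus, we obtain
\be\label{pair}
a\,A[s^{n/2}]\ge-\frac4\pi D,\qquad a\,A[s^{n/2+1}]\ge-\frac4\pi s_2D .
\ee
The ratio of $\binom{n/2+1}{m}$ to $\binom{n/2}{m}$ is $(n/2+1)/(n/2+1-m)$, which is negative. For $a\ne0$, one of the left-hand sides in (\ref{pair}) is therefore negative. Inserting (\ref{power}) into that inequality and using $s_2\ge s_0$ proves (\ref{thm}). \hfill$\square$

\medskip
For the linear term we take $n=1$ and $m=3$, so that $\beta=1/16$. The choice $Q=1+a_2s$ removes the quadratic term, whatever its size, and leaves
\be\label{lin}
|a_1|\le\frac{512}{\pi}\,\frac{s_2\,s_0^{3/2}}{h^3}\,\big\langle\im N+|r|\big\rangle .
\ee
Only the integrated absorption inside the band appears. Absorption at other energies, however strong, cannot replace it.

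\section{Transparency Analysis of GRB in Causal LIV Theory}

A photon observed with energy $E_0$ from redshift $z$ has passed through all energies in $[E_0,(1+z)E_0]$. As in the Gunn--Peterson test~\cite{GP}, its survival probes the integrated absorption in this band, narrow lines included. We make three assumptions.

(a) The vacuum belongs to one of the classes of Sections II\,A--C. Its wave number is continuous on the band and is the same at all redshifts up to $z$.

(b) Relation (\ref{mdr}) holds on the band with $|\xi_j|\le1$. This is used only to bound small remainders.

(c) The detected photons traveled from the burst as photons, and a photon removed at the rate $\Gamma$ is not counted among them.

We treat the expansion adiabatically with conserved comoving momentum, as in the standard time-lag formula~\cite{JP}. Then $dt=-dp/(Hp)$, and the loss rate per unit time is $\Gamma\,d\omega/dp$. Dropping relative corrections of order $|p/\omega-1|<10^{-14}$, we find the optical depth
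\be\label{tau}
\tau(E_0)=\int_{E_0}^{(1+z)E_0}\frac{\Gamma(\omega)\,d\omega}{\omega H}\ \ge\ \frac{1}{(1+z)E_0H(z)}\int_{E_0}^{(1+z)E_0}\Gamma\,d\omega .
\ee
Absorption by background light only reduces the survival probability further.

Now take $s_1=E_0^2$ and $s_2=RE_0^2$, with $R=(1+z)^2$. Since $\im N=\Gamma/2\omega$, we have $\langle\im N\rangle=(2h)^{-1}\int\Gamma\,d\omega$, where $2h=(R-1)E_0^2$. Combining (\ref{lin}) and (\ref{tau}) gives our main formula,
\be\label{main}
|\xi_1|\le2M\,C(z)\left[\frac{(1+z)H(z)}{R-1}\,\frac{\tau(E_0)}{E_0^2}+\frac{\epsilon}{E_0}\right],\qquad
C(z)=\frac{1024\sqrt2}{\pi}\,\frac{R\,(R+1)^{3/2}}{(R-1)^3}.
\ee
Here $\epsilon$ bounds the remainder. The Appendix shows that we may take $\epsilon=100\,[(1+z)E_0/M]^3$ for $E_0\le30$~TeV. The class of Section II\,C has one further correction, which changes our results by less than one percent.

It remains to limit $\tau$, and an energy budget is enough for this. Suppose that a burst radiates at most $10^{60}$~GeV, about 900 solar masses, and allow all of it to be aimed at the detector. It then emits at most $4\times10^{58}$ photons above 25~GeV. If $\tau>150$ throughout an energy range above 25~GeV, the probability that even one photon in that range arrives is less than
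\be\label{prob}
4\times10^{58}\,e^{-150}<3\times10^{-7}.
\ee
Consider a value of $|\xi_1|$ that exceeds the right-hand side of (\ref{main}), evaluated with $\tau=150$, for all $E_0$ between some $E_{\min}$ and 30~TeV. It forces $\tau>150$ throughout that range. A single burst photon with true energy in the range therefore excludes it at the level (\ref{prob}).

We use three bursts observed by different instruments. Fermi detected a 31~GeV photon from GRB~090510~\cite{Abdo}, for which we take $E_{\min}=25$~GeV. MAGIC detected GRB~190114C between 0.2 and 1~TeV~\cite{MAGIC}, and we take $E_{\min}=300$~GeV. LHAASO recorded 142 events above 3~TeV from GRB~221009A, over an expected background of 16.7, the highest at about 12~TeV~\cite{LHgrb}. For this burst we take $E_{\min}=3$~TeV.

The bracket in (\ref{main}) is convex in $E_0$, so only the two ends of each range need to be checked. For GRB~221009A, in units of GeV$^{-1}$, it equals
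\be
\frac{9.07\times10^{-40}}{(E_0/{\rm GeV})^2}+8.4\times10^{-56}\,(E_0/{\rm GeV})^2 .
\ee
This is $1.02\times10^{-46}$ at 3~TeV and $0.77\times10^{-46}$ at 30~TeV. With $C=6.32\times10^4$ we obtain, for either sign of $\xi_1$,
\be\label{result}
|\xi_1|<1.6\times10^{-22},\qquad E_{\rm QG,1}>7.6\times10^{40}~{\rm GeV}.
\ee
For the other two bursts the maximum also lies at $E_{\min}$. Table~\ref{tab} collects the results.

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|c|c|c}
\hline\hline
Source & GRB 090510~\cite{Abdo} & GRB 190114C~\cite{MAGIC} & GRB 221009A~\cite{LHgrb}\\
\hline
redshift & 0.903 & 0.4245 & 0.151\\
$E_{\min}$ (GeV) & 25 & 300 & 3000\\
$H(z)$ (km/s/Mpc) & $\le125$ & $\le95$ & $\le80$\\
$C(z)$ & 921 & $4.52\times10^3$ & $6.32\times10^4$\\
bracket in (\ref{main}) (GeV$^{-1}$) & $4.65\times10^{-43}$ & $4.68\times10^{-45}$ & $1.02\times10^{-46}$\\
\hline
upper limit on $|\xi_1|$ & $1.1\times10^{-20}$ & $5.2\times10^{-22}$ & $1.6\times10^{-22}$\\
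lower limit on $E_{\rm QG,1}$ (GeV) & $1.1\times10^{39}$ & $2.3\times10^{40}$ & $7.6\times10^{40}$\\
\hline\hline
\end{tabular}
\caption{\label{tab}Limits from (\ref{main}) with $\tau=150$. The values of $H(z)$ cover flat cosmologies with $H_0\le73$~km/s/Mpc and $\Omega_M\le0.315$. We use $1$~km/s/Mpc $=2.133\times10^{-44}$~GeV.}
\end{center}
\end{table}

The gain over timing has a simple origin. A time-of-flight study detects a delay $\delta t$ of about a second. The absorption that accompanies this delay is of the order of the accumulated phase $E_0\,\delta t$, which is about $10^{27}$ at 1~TeV.

Causality does not by itself forbid a linear term. For $a_1>0$, consider
\be\label{example}
k(\omega)=\omega+\frac{2ia_1}{\pi}\,\omega^2\ln\frac{-i\omega}{\omega_0}+\frac{ia_1\omega_0^2}{\pi e}.
\ee
This function satisfies (\ref{causal}) in the half-disk $\mathcal D$ whenever $0<a_1\Lambda\ln(\Lambda/\omega_0)\le1$, as shown in the Appendix. For $\omega>0$ it gives exactly $p=\omega+a_1\omega^2$, together with
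\be\label{exG}
\Gamma=\frac{2a_1}{\pi}\Big[\frac{\omega_0^2}{e}+2\omega^2\ln\frac{\omega}{\omega_0}\Big].
\ee
For $\xi_1=-1$ and $\omega_0=30$~GeV, a photon of energy $\omega_0$ has a mean free path of about 20~m. For $\omega_0=E_0$ and $z=0.151$, one finds $\tau<0.07\,a_1E_0^2/H_0$. The scaling $|\xi_1|\propto MH\tau/E_0^2$ in (\ref{main}) is therefore attained. We do not claim that the constant is optimal, and the example leaves room for an improvement of about $10^4$.

We turn briefly to the quadratic term, setting $\xi_1=0$ so that $a_2=-\xi_2/2M^2$. In the class of Section II\,A, inequality (\ref{first}) also holds for $m=1$, where $A[s]=h/2$. It gives $-a_2\le(8/\pi h)\langle\im N+|r|\rangle$. With the same data from GRB~221009A, we find
\be
\xi_2<1.6\times10^{-10}.
\ee
The superluminal scale $M/\sqrt{\xi_2}$ thus exceeds $9\times10^{23}$~GeV, compared with $1.7\times10^{17}$~GeV from photon splitting~\cite{Cyg}. This is a quantitative form of the familiar positivity argument~\cite{Adams}. Unlike (\ref{result}), it needs causality at energies above $M$, and it fails in the class of Section II\,B. For subluminal quadratic dispersion we obtain no limit, because $k=\omega/(1-a_2\omega^2)$ with $a_2>0$ is causal and has no absorption below $a_2^{-1/2}$.

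The scope of (\ref{result}) differs from that of a timing limit. We need no emission times, no helicity dependence and no reaction kinematics, but we do need (a) and (c). If (\ref{mdr}) is postulated as an exact lossless law, it involves the nonlocal operator $|\nabla|$ and violates (a). Deformed special relativity also lies outside our treatment. Foam models such as~\cite{EMN} are covered insofar as they act as a homogeneous refractive medium. They escape if the delayed photons are re-emitted incoherently along the line of sight, in violation of (c). In all these cases the limits of~\cite{Vas,LHtof,PO} remain the relevant ones.

\section{Conclusion}

We have proved that, in a causal and passive vacuum, a helicity-independent odd power of the energy in the refractive index requires a definite amount of absorption in every band where it is present. The cosmological redshift turns this into a constraint from the arrival of a single photon. GRB~221009A gives $|\xi_1|<1.6\times10^{-22}$, and the photon from GRB~090510 used in~\cite{XM} gives $|\xi_1|<1.1\times10^{-20}$.

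Within this class of theories, both limits pass the level of $10^{-14}$ sought in~\cite{XM}. Both are also stronger than the birefringence limit on the helicity-dependent coefficient. If a linear energy-dependent lag is ever established in GRB data, it must arise at the source or from propagation that violates one of the assumptions (a)--(c).

\section*{Appendix}

\emph{Remainder in (\ref{index}).} Put $v=p/M$, $y=\omega/M$ and $g(v)=\sum_j\xi_jv^j$, so that $y=v\sqrt{1+g}$. For $|v|\le1/4$ we have $|g|\le1/3$, and for $|v|=1/4$ we have $|y|>1/5$. By Rouch\'e's theorem, $v(y)$ is analytic for $|y|\le1/5$. There,
\[
|p/\omega-1|=|(1+g)^{-1/2}-1|\le\sqrt{3/2}-1<0.225 .
\]
Cauchy's estimates give $|a_2|M^2<6$ and $|r|\le0.225\,(5y)^3/(1-5y)$. Hence $|r|<30y^3$ for $y<10^{-2}$.

\emph{Finite cutoff.} Put $\chi=\omega^2/\Lambda^2$, which is less than $4\times10^{-23}$ in all our bands. From (\ref{w}), $\omega=(1+\chi)w$ and $N=(1+\chi)k/\omega$. Substituting (\ref{index}) gives
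\be
\re N=1+a_1w+(a_2+\Lambda^{-2})\,w^2+(1+\chi)\,r+r',\qquad
|r'|\le3\chi\,\big(\chi+|a_1|\omega+|a_2|\omega^2\big).
\ee
The new $w^2$ term belongs to $Q$. For $\Lambda\ge10^{16}$~GeV and $\omega<6\times10^4$~GeV, the first and third terms of the bound on $r'$ sum to less than $0.1\,(\omega/M)^3$, well within $\epsilon$. The second term adds less than $10^{-16}|\xi_1|$ to the right-hand side of (\ref{main}), and can be moved to the left. The band edges and $\im N$ change only by relative amounts of order $\chi$.

\emph{Pole approximation.} In Section II\,C the variable is $p$, and
\[
(2p-E)/p=2-\sqrt{1+g}=1+a_1p+a_2'p^2+r,\qquad |a_2'|M^2\le5/8 .
\]
Cauchy's estimates on $|v|=1/4$ give $|r|<13(p/M)^3$. Formula (\ref{tau}) holds with $p$ in place of $\omega$. By (\ref{pole}) and $\eta\le|a_1|E_0^2$, the quantity $D$ increases by at most
\be
\sqrt2\,\kappa\Big[(2+z)|a_1|E_0+\frac58\,\frac{RE_0^2}{M^2}+\Big\langle|r|+\frac{\Gamma}{2p}\Big\rangle\Big].
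\ee
For $\kappa\le10^{-14}$, the first and last terms change (\ref{main}) by relative amounts below $10^{-8}$. The middle term adds at most $6\times10^{-53}R\,(E_0/{\rm GeV})$~GeV$^{-1}$ to the bracket. For GRB~221009A this is $2.4\times10^{-49}$~GeV$^{-1}$ at 3~TeV and ten times more at 30~TeV. It is smaller still relative to the bracket for the other bursts, so the limits in Table~\ref{tab} stand. For a purely linear law the middle term is absent, and $\kappa\le10^{-6}$ already gives $|\xi_1|<2\times10^{-22}$.

\emph{The example (\ref{example}).} The reflection symmetry is immediate. On the real axis, (\ref{exG}) is nonnegative because $\omega^2\ln(\omega/\omega_0)\ge-\omega_0^2/2e$. On the arc $\omega=\Lambda e^{i\theta}$,
\be
\im k\ge\Lambda\sin\theta+\frac{2a_1\Lambda^2}{\pi}\Big[\cos2\theta\,\ln\frac{\Lambda}{\omega_0}+\Big(\frac\pi2-\theta\Big)\sin2\theta\Big].
\ee
The last term is nonnegative for $0\le\theta\le\pi$. The factor $\cos2\theta$ is negative only where $\sin\theta>1/\sqrt2>2/\pi$. Thus $\im k\ge0$ on the whole boundary of $\mathcal D$ when $0<a_1\Lambda\ln(\Lambda/\omega_0)\le1$. By the minimum principle, the same holds inside.

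\begin{thebibliography}{99}
\bibitem{foam} G.~Amelino-Camelia, J.~Ellis, N.~E.~Mavromatos, D.~V.~Nanopoulos and S.~Sarkar, Nature {\bf393}, 763 (1998).
\bibitem{XM} Z.~Xiao and B.-Q.~Ma, Phys. Rev. D {\bf80}, 116005 (2009).
\bibitem{Vas} V.~Vasileiou {\it et al.}, Phys. Rev. D {\bf87}, 122001 (2013).
\bibitem{LHtof} Z.~Cao {\it et al.} (LHAASO Collaboration), Phys. Rev. Lett. {\bf133}, 071501 (2024).
\bibitem{PO} T.~Piran and D.~D.~Ofengeim, Phys. Rev. D {\bf109}, L081501 (2024).
\bibitem{Gotz} D.~G\"otz, S.~Covino, A.~Fern\'andez-Soto, P.~Laurent and \v Z.~Bo\v snjak, arXiv:1303.4186.
\bibitem{MP} R.~C.~Myers and M.~Pospelov, Phys. Rev. Lett. {\bf90}, 211601 (2003).
\bibitem{Cyg} Z.~Cao {\it et al.} (LHAASO Collaboration), arXiv:2611.14028.
\bibitem{GS} M.~Galaverni and G.~Sigl, Phys. Rev. Lett. {\bf100}, 021102 (2008).
\bibitem{KM} V.~A.~Kosteleck\'y and M.~Mewes, Phys. Rev. D {\bf80}, 015020 (2009).
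\bibitem{EMN} J.~Ellis, N.~E.~Mavromatos and D.~V.~Nanopoulos, arXiv:0804.3566; arXiv:1004.4167.
\bibitem{LM} S.~Liberati and L.~Maccione, Phys. Rev. Lett. {\bf112}, 151301 (2014).
\bibitem{Par} R.~Parentani, arXiv:0709.3943.
\bibitem{GL} S.~Gardner and D.~C.~Latimer, arXiv:0904.1612.
\bibitem{BLT} D.~Beltr\'an Mart\'{\i}nez, F.~J.~Llanes-Estrada and G.~Tejedor-Garc\'{\i}a, arXiv:2208.02247.
\bibitem{Heller} M.~P.~Heller, A.~Serantes, M.~Spali\'nski and B.~Withers, Phys. Rev. Lett. {\bf130}, 261601 (2023).
\bibitem{CMM} P.~Creminelli, M.~Mancini and W.~P.~McBlain, arXiv:2611.17407.
\bibitem{PS} E.~Pajer and B.~Salehian, arXiv:2611.38176.
\bibitem{Milton} G.~W.~Milton, D.~J.~Eyre and J.~V.~Mantese, Phys. Rev. Lett. {\bf79}, 3062 (1997); M.~Cassier and G.~W.~Milton, arXiv:1610.08592.
\bibitem{Nuss} H.~M.~Nussenzveig, {\it Causality and Dispersion Relations} (Academic Press, New York, 1972).
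\bibitem{Toll} J.~S.~Toll, Phys. Rev. {\bf104}, 1760 (1956); R.~L.~Weaver and Y.-H.~Pao, J. Math. Phys. {\bf22}, 1909 (1981).
\bibitem{GGT} M.~Gell-Mann, M.~L.~Goldberger and W.~E.~Thirring, Phys. Rev. {\bf95}, 1612 (1954).
\bibitem{Leon} M.~A.~Leontovich, Sov. Phys. JETP {\bf13}, 634 (1961).
\bibitem{GP} J.~E.~Gunn and B.~A.~Peterson, Astrophys. J. {\bf142}, 1633 (1965).
\bibitem{JP} U.~Jacob and T.~Piran, JCAP {\bf01}, 031 (2008).
\bibitem{Abdo} A.~A.~Abdo {\it et al.}, Nature {\bf462}, 331 (2009).
\bibitem{MAGIC} MAGIC Collaboration, Nature {\bf575}, 455 (2019).
\bibitem{LHgrb} LHAASO Collaboration, arXiv:2310.08845.
\bibitem{Adams} A.~Adams, N.~Arkani-Hamed, S.~Dubovsky, A.~Nicolis and R.~Rattazzi, JHEP {\bf10}, 014 (2006).
\end{thebibliography}

\end{document}
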